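\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\title[A short proof of universality of o.p.a.]{A short proof of the genericity of \\ universal optimal polynomial approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a closed null set on the unit circle. B\'en\'eteau, Ivrii, Manolaki and Seco proved that, for a generic function $f$ in the Hardy space $H^2$, the optimal polynomial approximants of $1/f$ are dense in $C(E)$. We give a short, self-contained proof whose main tools are the theorems of Pythagoras, Weierstrass and Baire. The approximants that occur are computed exactly, and the perturbation that controls them on $E$ is an explicit entire function. Simultaneous zero-free approximation follows as a corollary.
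\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $H^2$ be the Hardy space of the unit disc $\D$, with the inner product and norm $\|\cdot\|$ of $L^2(\sigma)$, where $\sigma$ is normalized arc length on the unit circle $\T$. For $f\in H^2\setminus\{0\}$, exactly one polynomial $q$ of degree at most $m$ makes $\|qf-1\|$ smallest. It is denoted by $Q_m(1/f)$ and called the \emph{optimal polynomial approximant (o.p.a.)} of $1/f$ of order $m$. These polynomials were used in \cite{BCLSS} to study cyclic vectors; the survey \cite{BC} describes their links with orthogonal polynomials and digital filters.

For well-behaved $f$, the o.p.a.\ converge on the circle, see \cite{BMS}. For typical $f$ they diverge as badly as possible on small sets. The model for this phenomenon is the theory of universal Taylor series, developed by Nestoridis \cite{Nestoridis}. In that setting, Beise and M\"uller \cite{BM} found functions in $H^2$ whose Taylor polynomials approximate every continuous function on a given closed null set of $\T$.

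For a closed set $E\subset\T$, we write $C(E)$ for the space of continuous complex functions on $E$, and $\|\cdot\|_E$ for its supremum norm.

\begin{definition}
The class $\mathcal U_E$ consists of those $f\in H^2\setminus\{0\}$ for which every $g\in C(E)$ is the uniform limit on $E$ of a subsequence of $\bigl(Q_m(1/f)\bigr)$.
\end{definition}

The purpose of this note is to give a simpler proof of the main result of B\'en\'eteau, Ivrii, Manolaki and Seco \cite{BIMS}:

\begin{theorem}\label{thm:main}
For every closed set $E\subset\T$ with $\sigma(E)=0$, the class $\mathcal U_E$ is a dense $G_\delta$ subset of $H^2$.
\end{theorem}

The hypothesis on $E$ enters only through the next statement, which we prove from scratch.

\begin{theorem}\label{thm:exp}
Let $E\subset\T$ be closed with $\sigma(E)=0$, let $g\in C(E)$ and let $\varepsilon>0$. Then there is an entire function $u$ such that
$$
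\|e^{u}-g\|_E<\varepsilon \qquad\text{and}\qquad \|e^{\pm u}-1\|<\varepsilon .
$$
\end{theorem}

From \cite{BIMS} we keep the Baire category scheme, the use of an inner factor to carry the zeros, and the idea of multiplying by the exponential of a bounded function concentrated near $E$. The two analytic steps of that proof are replaced.

First, the exponent in \cite{BIMS} is built by cutting $E$ into small pieces and attaching to each piece a peak function that is small outside a neighbourhood of it. These peak functions come from unbounded boundary data, and their continuity rests on the regularity of the conjugate function. We use one approximate peak function $h=1-e^{-w}$ for the whole of $E$, where $w$ is a polynomial with $w(0)=0$. The condition $h(0)=0$ does two jobs. It makes $\|h\|$ small by Pythagoras' theorem, so that no pointwise decay away from $E$ is needed. It also makes $u=t\,h^N$ entire for every trigonometric polynomial $t$ of degree $N$, so that $E$ need not be cut up.

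Second, \cite{BIMS} invokes a theorem from \cite{BMS} on the uniform convergence of o.p.a. We work instead with rational functions whose o.p.a.\ are eventually equal to a prescribed polynomial, so that no convergence theorem is needed.

Both devices have classical roots. Peak functions for null sets go back to Fatou \cite{Fatou} and underlie the Rudin--Carleson theorem \cite{Rudin,Carleson}, see also \cite{Danielyan}. The form $1-e^{-w}$ appears in \cite{BIMS}, and approximate peak functions were used for elementary proofs by {\O}ksendal \cite{Oksendal} and Doss \cite{Doss}. The exact formula for the o.p.a.\ is a version of the Bernstein--Szeg\H{o} formula \cite[\S11.2]{Szego}, and it is a special case of Felder's description of stabilizing approximants \cite{Felder}. None of these results is assumed below.

In Section \ref{sec:generic} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:exp}, which is proved in Section \ref{sec:exp}. Section \ref{sec:remarks} recovers the zero-free approximation theorem of \cite{BIMS} and contains some further remarks. Throughout, $E\subset\T$ is a closed null set. We take it to be non-empty, since otherwise the statements are trivial.

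\section{Genericity of functions with universal approximants}\label{sec:generic}

Recall that a polynomial $p$ of degree at most $m$ equals $Q_m(1/f)$ precisely when
\begin{equation}\label{eq:normal}
1-pf\perp z^kf,\qquad k=0,\dots,m.
\end{equation}
We begin with a family of functions for which these equations can be solved by inspection.

\begin{lemma}\label{lem:exact}
Let $B$ be a finite Blaschke product with $B(0)\ne0$, let $p$ be a polynomial with no zeros in $\overline{\D}$, and put $F=\overline{B(0)}\,B/p$. Then $Q_m(1/F)=p$ for all $m\ge\deg p$.
\end{lemma}

\begin{proof}
Since $|B|=1$ on $\T$, every $\varphi\in H^2$ satisfies
$$
\langle B\varphi,\,pF\rangle=B(0)\langle B\varphi,B\rangle=B(0)\varphi(0)=\langle B\varphi,1\rangle .
$$
Thus $1-pF$ is orthogonal to $BH^2$, which contains every $z^kF$.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $f\in H^2$, $g\in C(E)$ and $\varepsilon>0$. Then there is $F\in H^2\setminus\{0\}$ such that $\|F-f\|<\varepsilon$ and $\|Q_m(1/F)-g\|_E<\varepsilon$ for all large $m$.
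\end{proposition}

\begin{proof}
Polynomials are dense in $H^2$ and their roots can be moved slightly, so we may assume that $f$ is a polynomial with no zeros on $\T\cup\{0\}$. Let $B$ be the finite Blaschke product formed with the zeros of $f$ in $\D$, with $B=1$ if there are none. The rational function $R=\overline{B(0)}\,B/f$ has neither zeros nor poles in $\overline{\D}$. As $f$ and $R$ are bounded on $\T$, Theorem \ref{thm:exp} applied to $g/R$ gives an entire function $u$ with
\begin{equation}\label{eq:two}
\|fe^{-u}-f\|<\varepsilon,\qquad \|Re^{u}-g\|_E<\varepsilon .
\end{equation}
The Taylor polynomials $p_n$ of $Re^u$ converge to it uniformly on $\overline{\D}$. Hence they are eventually zero-free there, and
$$
F_n:=\overline{B(0)}\,B/p_n\longrightarrow fe^{-u}\quad\text{uniformly on }\overline{\D}.
$$
By \eqref{eq:two}, we can fix $n$ so large that $\|F_n-f\|<\varepsilon$ and $\|p_n-g\|_E<\varepsilon$. Lemma \ref{lem:exact} gives $Q_m(1/F_n)=p_n$ for all $m\ge n$, so we take $F=F_n$.
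\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a dense sequence $(g_j)$ in $C(E)$, and for $j,k\ge1$ set
$$
V_{j,k}=\bigl\{f\in H^2\setminus\{0\}:\ \|Q_m(1/f)-g_j\|_E<1/k\ \text{ for some } m\ge k\bigr\}.
$$
A function $f$ lies in every $V_{j,k}$ exactly when every tail of the sequence $\bigl(Q_m(1/f)\bigr)$ is dense in $C(E)$. Therefore $\mathcal U_E=\bigcap_{j,k}V_{j,k}$.

The equations \eqref{eq:normal} form a linear system for the coefficients of $Q_m(1/f)$. Its entries depend continuously on $f$, and its matrix is invertible, being the Gram matrix of the independent vectors $f,zf,\dots,z^mf$. So $f\mapsto Q_m(1/f)$ is continuous from $H^2\setminus\{0\}$ to $C(E)$, and each $V_{j,k}$ is open in $H^2$. Each $V_{j,k}$ is dense by Proposition \ref{prop:dense}, and Baire's theorem finishes the proof.
\end{proof}

\section{Simultaneous approximation by exponentials}\label{sec:exp}

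It remains to prove Theorem \ref{thm:exp}. We first construct the approximate peak functions.

\begin{lemma}\label{lem:peak}
There are entire functions $h_n$, with $h_n(0)=0$ and $|h_n|\le4$ on $\T$, such that $\|h_n\|\to0$ and $\|h_n-1\|_E\to0$.
\end{lemma}

\begin{proof}
Fix $n\ge1$. Since $E$ is closed and null, the continuous function $v=(n+1)e^{-K\dist(\cdot,E)}$ satisfies, for large $K$,
$$
v>0\ \text{ on }\T,\qquad v>n\ \text{ on }E,\qquad \int_\T v\,d\sigma<\frac1n .
$$
These inequalities survive small uniform perturbations. By Weierstrass' theorem, we may therefore replace $v$ by a real trigonometric polynomial $\sum_k a_kz^k$ that also satisfies them. Put
$$
w=2\sum_{k\ge1}a_kz^k,\qquad h_n=1-e^{-w}.
$$
Then $h_n$ is entire and $h_n(0)=0$. On $\T$ we have $\re w=v-a_0$, where $a_0=\int_\T v\,d\sigma<1/n$. Hence
$$
|1-h_n|\le e^{1/n}\ \text{ on }\T,\qquad |1-h_n|\le e^{1-n}\ \text{ on }E .
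$$
In particular $|h_n|\le 1+e<4$ on $\T$. Finally, $h_n(0)=0$ means that $h_n\perp1$, so
$$
\|h_n\|^2=\|1-h_n\|^2-1\le e^{2/n}-1 . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Trigonometric polynomials are dense in $C(E)$ by the Stone--Weierstrass theorem. Choose one, $s$, with $\|s-g\|_E<\varepsilon$. As $s$ is Lipschitz on $\T$, the set $\im s(E)$ has measure zero in $\mathbb R$. After adding a small imaginary constant to $s$, we may thus assume that $s$ takes no real value on $E$. Its principal logarithm is then continuous on $E$. Approximating this logarithm, we obtain a trigonometric polynomial $t=\sum_{|k|\le N}c_kz^k$, with $N\ge1$, such that
$$
\|e^t-g\|_E<\varepsilon .
$$

With $h_n$ as in Lemma \ref{lem:peak}, define
$$
u_n=t\,h_n^N=(z^Nt)\,(h_n/z)^N .
$$
This function is entire, because $z^Nt$ is a polynomial and $h_n(0)=0$. On $E$ we have $u_n\to t$ uniformly, so $\|e^{u_n}-g\|_E<\varepsilon$ for large $n$. On $\T$ we have $|u_n|\le C|h_n|\le4C$, where $C=4^{N-1}\max_\T|t|$. The inequality $|e^x-1|\le|x|e^{|x|}$ now gives
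$$
\|e^{\pm u_n}-1\|\le Ce^{4C}\|h_n\|\longrightarrow0 .
$$
Thus $u=u_n$ works for all large $n$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Concluding remarks}\label{sec:remarks}

The simultaneous zero-free approximation theorem of \cite{BIMS} was not used above, but it is a quick consequence of Theorem \ref{thm:exp}.

\begin{corollary}
Let $\varphi\in H^2$ have no zeros in $\D$, let $g\in C(E)$ and let $\varepsilon>0$. Then some polynomial $P$ with no zeros in $\overline{\D}$ satisfies $\|P-\varphi\|<\varepsilon$ and $\|P-g\|_E<\varepsilon$.
\end{corollary}

\begin{proof}
Choose $r<1$ so that $\psi(z)=\varphi(rz)$ satisfies $\|\psi-\varphi\|<\varepsilon$. The function $\psi$ is holomorphic and zero-free in a neighbourhood of $\overline{\D}$. Theorem \ref{thm:exp}, applied to $g/\psi$, gives an entire $u$ with $\|\psi e^u-\varphi\|<\varepsilon$ and $\|\psi e^u-g\|_E<\varepsilon$. Let $P$ be a Taylor polynomial of $\psi e^u$ of sufficiently high order.
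\end{proof}

We end with two comments on the scope of the argument.

\begin{enumerate}
\item The functions $e^{\pm u_n}$ are uniformly bounded on $\T$, so they tend to $1$ in $H^p$ for every finite $p$. The same proof therefore shows that $\mathcal U_E\cap H^p$ is a dense $G_\delta$ subset of $H^p$ for $2\le p<\infty$, the o.p.a.\ still being taken in the norm of $H^2$.

\item It is shown in \cite{BIMS} that $\mathcal U_E$ is empty when $E$ has positive measure. That paper also proves a companion theorem for zero-free functions in the Dirichlet space and sets of capacity zero, which we do not treat here. For recent results on simultaneous approximation in other spaces, see \cite{BLM,CEZ}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BM} H.-P.~Beise, J.~M\"uller, \textit{Generic boundary behaviour of Taylor series in Hardy and Bergman spaces}, Math. Z. 284 (2016), 1185--1197.

\bibitem{BC} C.~B\'en\'eteau, R.~Centner, \textit{A survey of optimal polynomial approximants, applications to digital filter design, and related open problems}, Complex Anal. Synerg. 7 (2021), Paper No. 16.

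\bibitem{BCLSS} C.~B\'en\'eteau, A.~Condori, C.~Liaw, D.~Seco, A.~Sola, \textit{Cyclicity in Dirichlet-type spaces and extremal polynomials}, J. Anal. Math. 126 (2015), 259--286.

\bibitem{BIMS} C.~B\'en\'eteau, O.~Ivrii, M.~Manolaki, D.~Seco, \textit{Simultaneous zero-free approximation and universal optimal polynomial approximants}, J. Approx. Theory 256 (2020), 105389; arXiv:1811.04308.

\bibitem{BMS} C.~B\'en\'eteau, M.~Manolaki, D.~Seco, \textit{Boundary behavior of optimal polynomial approximants}, Constr. Approx. 54 (2021), 157--183.

\bibitem{BLM} L.~Bergqvist, A.~Limani, B.~Malman, \textit{Uniqueness sets in weighted $\ell^2$-spaces via simultaneous approximation}, preprint, arXiv:2609.24307.

\bibitem{Carleson} L.~Carleson, \textit{Representations of continuous functions}, Math. Z. 66 (1957), 447--451.

\bibitem{CEZ} S.~Charpentier, N.~Espoullier, R.~Zarouf, \textit{Simultaneous polynomial approximation in Beurling--Sobolev spaces via Blaschke products}, preprint, arXiv:2602.06798.

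\bibitem{Danielyan} A.~A.~Danielyan, \textit{Fatou's interpolation theorem implies the Rudin--Carleson theorem}, arXiv:1510.01410.

\bibitem{Doss} R.~Doss, \textit{Elementary proof of the Rudin--Carleson and the F. and M. Riesz theorems}, Proc. Amer. Math. Soc. 82 (1981), 599--602.

\bibitem{Fatou} P.~Fatou, \textit{S\'eries trigonom\'etriques et s\'eries de Taylor}, Acta Math. 30 (1906), 335--400.

\bibitem{Felder} C.~Felder, \textit{General optimal polynomial approximants, stabilization, and projections of unity}, Anal. Theory Appl. 39 (2023), 309--329.

\bibitem{Nestoridis} V.~Nestoridis, \textit{Universal Taylor series}, Ann. Inst. Fourier (Grenoble) 46 (1996), 1293--1306.

\bibitem{Oksendal} B.~K.~{\O}ksendal, \textit{A short proof of the F. and M. Riesz theorem}, Proc. Amer. Math. Soc. 30 (1971), 204.

\bibitem{Rudin} W.~Rudin, \textit{Boundary values of continuous analytic functions}, Proc. Amer. Math. Soc. 7 (1956), 808--811.

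\bibitem{Szego} G.~Szeg\H{o}, \textit{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, Providence, RI, 1975.

\end{thebibliography}
\end{document}
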